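\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{conj}[theorem]{Conjecture}

\newcommand{\ex}{\mathrm{ex}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Fm}{\mathcal{F}^{-}}

\title{The Tur\'an problems for sums of Laplacian\\ and signless Laplacian eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $F$ be a color-critical graph with $\chi(F)=r+1$. For large $n$, the Tur\'an graph $T_{n,r}$ has the most edges among $n$-vertex $F$-free graphs, by a theorem of Simonovits. Zheng, Li and Li proved that it also has the largest signless Laplacian spectral radius when $r\ge3$. The first result concerns the sum of all eigenvalues, and the second concerns a single eigenvalue. In this paper, we study the sum of the $k$ largest eigenvalues. For the Laplacian matrix, we determine its maximum exactly for every color-critical graph $F$ with $r\ge2$, all large $n$ and every $1\le k<n$. Once $k$ exceeds a constant, all extremal graphs are complete $r$-partite, and a phase transition occurs near $k=\frac{r-1}{r+1}n$. Moreover, for an \emph{arbitrary} non-bipartite graph $F$ and $n\ge 500|F|^4k$, we prove that the maximum equals $k(n-k+1)+2\,\ex(k,\Fm)$, where $\Fm$ consists of the graphs obtained from $F$ by deleting an independent set. We also prove signless Laplacian versions, which cover color-critical graphs of chromatic number three. As an application, we obtain a sharp Tur\'an-type bound on the $k$-th largest signless Laplacian eigenvalue.
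\end{abstract}

{\bf MSC classification}\,: 05C35, 05C50, 15A42

{\bf Keywords}\,: Tur\'an theorem; Color-critical graphs; Sums of Laplacian eigenvalues; Signless Laplacian; Determinantal measures.

\section{Introduction}

All graphs are finite and simple. The order, size and chromatic number of $G$ are denoted by $|G|$, $e(G)$ and $\chi(G)$. We write $I_n$ for the edgeless graph on $n$ vertices, $\overline G$ for the complement of $G$, and $G\vee H$ for the join of $G$ and $H$. The Tur\'an graph $T_{n,r}$ is the balanced complete $r$-partite graph of order $n$, and $t_r(n):=e(T_{n,r})$. In particular, $T_{n,1}=I_n$. For a family $\mathcal F$, let $\ex(n,\mathcal F)$ be the largest size of an $n$-vertex graph with no subgraph isomorphic to a member of $\mathcal F$.

\subsection{The classical extremal graph results}

Tur\'an \cite{Turan} proved that $\ex(n,K_{r+1})=t_r(n)$. A graph is {\it color-critical} if its chromatic number can be lowered by removing one edge. For large $n$, these graphs behave like cliques.

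\begin{theorem}[Simonovits \cite{Sim}]\label{thm-Sim}
Let $F$ be color-critical with $\chi(F)=r+1\ge3$. For large $n$, the graph $T_{n,r}$ is the only $n$-vertex $F$-free graph of maximum size.
\end{theorem}

Much more than the size is known to be governed by $r$-partite graphs. Erd\H{o}s \cite{Erdos} showed that the entire degree sequence of a $K_{r+1}$-free graph is dominated by that of an $r$-partite graph. Pikhurko and Taraz \cite{PT} gave an approximate version for general $F$. Unbalanced $r$-partite graphs also arise when the matching number is bounded. For that problem, Alon and Frankl \cite{AF} used the graphs $T_{s,r-1}\vee I_{n-s}$, and Gerbner \cite{Ger} used the family
\[ \Fm:=\{F-I: I\text{ is an independent set of }F\}. \]
Both objects will appear in our results.

\subsection{The Laplacian and signless Laplacian eigenvalues}

Let $A(G)$ and $D(G)$ be the adjacency matrix and the degree matrix of $G$. We denote the eigenvalues of $L(G)=D(G)-A(G)$ by $\mu_1\ge\dots\ge\mu_n=0$, and those of $Q(G)=D(G)+A(G)$ by $q_1\ge\dots\ge q_n$. Nikiforov \cite{Nik} proved the analogue of Theorem \ref{thm-Sim} for the largest eigenvalue of $A(G)$. He, Jin and Zhang \cite{HJZ} maximized $q_1$ over $K_{r+1}$-free graphs, and their result was extended as follows.

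\begin{theorem}[Zheng--Li--Li \cite{ZLL}]\label{thm-ZLL}
Let $F$ be color-critical with $\chi(F)=r+1\ge4$. For large $n$, the graph $T_{n,r}$ is the only $n$-vertex $F$-free graph with maximum $q_1$.
\end{theorem}

This statement is false for $\chi(F)=3$. Later work gave stability and supersaturation theorems \cite{ZLF,LLW}, treated all $F$ with $\ex(n,F)=t_r(n)+O(1)$ and $r\ge3$ \cite{CJZZ}, and settled the conjecture of \cite{ZLL} on graphs with a critical matching \cite{CJZZ2}. These results all concern the largest eigenvalue.

A second line of research deals with the partial sums
\[ S_k(G):=\mu_1+\dots+\mu_k,\qquad S_k^+(G):=q_1+\dots+q_k. \]
Bai \cite{Bai} proved the Grone--Merris conjecture on $S_k$. Kothari and Tudose \cite{KT} recently proved Brouwer's conjecture $S_k(G)\le e(G)+\binom{k+1}2$, and Yuan and Zhang \cite{YZ} proved the same bound for $S_k^+$. The result closest to our topic is due to Lew \cite{Lew}, who showed that $K_{r+1}$-free graphs satisfy $S_k(G)\le e(G)+(1-\frac1r)\frac{k^2}2+O(k^{3/2})$.

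\medskip\noindent
{\bf Motivation.}
Since $S_1^+=q_1$ and $S_n^+=S_{n-1}=2e(G)$, Theorems \ref{thm-Sim} and \ref{thm-ZLL} are the two ends of one problem: how large can the sum of the $k$ largest eigenvalues of an $n$-vertex $F$-free graph be? The bounds involving $e(G)$ do not answer it, because $e(G)$ may have order $n^2$ while $S_k(G)\le kn$. The methods for $q_1$ do not apply either, because they rely on a nonnegative eigenvector.

\section{Main results}

Our first result holds for every non-bipartite forbidden graph. It reduces the Laplacian problem to a classical Tur\'an problem, with no error term, for all $k$ up to a constant fraction of $n$.

\begin{theorem}\label{thm-all}
Let $F$ be a graph with $\chi(F)\ge3$, and let $k\ge1$ and $n\ge500|F|^4k$. Every $n$-vertex $F$-free graph $G$ satisfies
\begin{equation}\label{eq-all}
 S_k(G)\le k(n-k+1)+2\,\ex(k,\Fm).
\end{equation}
Equality holds for $H\vee I_{n-k}$ whenever $H$ is a $k$-vertex $\Fm$-free graph of maximum size. Moreover,
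\begin{equation}\label{eq-allQ}
 q_2(G)+\dots+q_{k+1}(G)\le k(n-k-1)+2\,\ex(k,\Fm).
\end{equation}
\end{theorem}

For color-critical graphs, we can let $k$ run up to $n-1$. Define
\begin{align*}
 \Phi_r(n,k)&:=\max_{0\le s\le k}\big\{2t_{r-1}(s)+s(n+k+1-2s)\big\},\\
 \Psi_r(n,k)&:=\max_{0\le s\le k}\big\{2t_{r-1}(s)+s(n+k-r-2s)\big\}+(r-1)k,
\end{align*}
where $s$ ranges over the integers.

\begin{theorem}[Main result]\label{thm-L}
Let $F$ be color-critical with $\chi(F)=r+1\ge3$. There is $k_0$ such that for all $n>k\ge k_0$, every $n$-vertex $F$-free graph $G$ satisfies
\[ S_k(G)\le\Phi_r(n,k). \]
The bound is attained by $T_{s,r-1}\vee I_{n-s}$ for a maximizing $s$, and every graph attaining it is complete $r$-partite.
\end{theorem}

\noindent{\bf Remark.}
If $F$ is color-critical and $n\ge500|F|^4k_0$, then Theorems \ref{thm-all} and \ref{thm-L} together give the maximum of $S_k$ for \emph{every} $1\le k<n$. The case $k=n-1$ is Theorem \ref{thm-Sim}, including uniqueness. The constant $k_0$ is needed: the graph $K_k\vee I_{n-k}$ is $C_{2\ell+1}$-free for $k\le\ell$ and has $S_k=kn$. Up to an additive term $O_r(1)$, we have
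\[
\Phi_r(n,k)=\begin{cases}
k(n+1)-\frac{k^2}{r-1}, & \text{if } k\le\frac{r-1}{r+1}(n+1),\\[1mm]
\left(1-\frac1r\right)\frac{(n+k+1)^2}{4}, & \text{otherwise.}
\end{cases}
\]

Next we turn to the signless Laplacian. Unlike Theorem \ref{thm-ZLL}, the following result includes chromatic number three.

\begin{theorem}\label{thm-Q}
Let $F$ be color-critical with $\chi(F)=r+1\ge3$. There is $k_0$ such that the following hold for all $n\ge k\ge k_0$.
\begin{itemize}
\item[\rm(i)] If $r=2$ or $k\ge k_0\sqrt n$, then every $n$-vertex $F$-free graph with maximum $S_k^+$ is complete $r$-partite.
\item[\rm(ii)] If $k\le n-r$, then the maximum of $q_2+\dots+q_{k+1}$ over $n$-vertex $F$-free graphs equals $\Psi_r(n,k)$, and every extremal graph is $r$-partite.
\end{itemize}
\end{theorem}

Our argument also gives an Erd\H{o}s--Stone--Simonovits theorem whose error term does not depend on $n$.

\begin{theorem}\label{thm-ESS}
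Let $F$ be any graph with $\chi(F)=r+1\ge3$. The maximum of $S_k$ over $n$-vertex $F$-free graphs is $\Phi_r(n,k)+o(k^2)$ as $k\to\infty$, uniformly in $n>k$.
\end{theorem}

For cliques, no value of $k$ is exceptional.

\begin{coro}\label{cor-clique}
Let $r\ge2$ and let $n$ be sufficiently large. Over all $n$-vertex $K_{r+1}$-free graphs, the maximum of $S_k$ is $\Phi_r(n,k)$ for every $1\le k<n$, and the maximum of $q_2+\dots+q_{k+1}$ is $\Psi_r(n,k)$ for every $1\le k\le n-r$.
\end{coro}

The next corollary applies to odd cycles, books, and complete bipartite graphs plus an edge. It shows that the failure of Theorem \ref{thm-ZLL} for these graphs affects only boundedly many partial sums.

\begin{coro}\label{cor-three}
Let $F$ be color-critical with $\chi(F)=3$, and let $k_0\le k\le n/3$. Every $n$-vertex $F$-free graph $G$ satisfies $S_k^+(G)\le k(n-k+1)$, with equality if and only if $G=K_{k,n-k}$.
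\end{coro}

\subsection{Application: The $k$-th largest eigenvalue}

In the extremal graphs for Theorem \ref{thm-Q}(ii), the eigenvalues being summed can all be equal. This leads to a sharp bound on a single eigenvalue.

\begin{coro}\label{cor-kth}
Let $F$ be color-critical with $\chi(F)=r+1\ge3$, and let $k_0\le k\le\frac{r-1}{r+1}(n-r)$. Every $n$-vertex $F$-free graph $G$ satisfies
\[ q_{k+1}(G)\le n-1-\frac{k}{r-1}. \]
The bound is attained whenever $r-1$ divides $k$. If $F=K_{r+1}$ and $n$ is sufficiently large, then the condition $k\ge k_0$ can be replaced by $k\ge1$.
\end{coro}

\noindent{\bf Our approach.}
As in the work on Brouwer's conjecture \cite{KT,YZ}, we express an eigenvalue sum through an orthogonal projection $P$. For Theorem \ref{thm-all}, we sample a vertex set from the determinantal measure of $P$ (see Lyons \cite{Lyons}) and apply the Tur\'an number of $\Fm$ to the sample. This is related to Lew's use of exterior powers in \cite{Lew2}. For Theorems \ref{thm-L} and \ref{thm-Q}, we turn the diagonal of $P$ into vertex weights of total mass $O(k)$. The stability method of Erd\H{o}s and Simonovits then works at the scale of $k$, however large $n$ is. Finally, we move the atypical vertices and change $P$ at the same time.

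\section{Some auxiliary lemmas}

Throughout, $f=|F|$, $G$ is an $F$-free graph on an $n$-element set $V$, and $\Gamma=\overline G$. \emph{The symbols $N(v)$ and $d(v)$ refer to $\Gamma$}, and neighborhoods in $G$ are written as $N_G(v)$. For $x\in\mathbb R^V$ and $U\subseteq V$, put $x(U)=\sum_{v\in U}x_v$. The independence number of $\Gamma$ is less than $f$. So the Caro--Wei bound (see \cite{AS}) and the Motzkin--Straus theorem \cite{MS} give
\begin{equation}\label{eq-CW}
\sum_{v}\frac1{d(v)+1}<f,\qquad
\frac{x(V)^2}{f}\le\sum_vx_v^2+2\sum_{uv\in E(\Gamma)}x_ux_v\quad(x\ge0).
\end{equation}

Let $\sigma_K(M)$ be the sum of the $K$ \emph{smallest} eigenvalues of a symmetric matrix $M$, and let $J$ be the all-ones matrix. We have $L(G)+L(\Gamma)=nI-J$ and $Q(G)+Q(\Gamma)=(n-2)I+J$. Hence
\begin{gather}
S_k(G)=kn-\sigma_{k+1}(L(\Gamma)),\qquad S_k^+(G)=k(n-2)-\sigma_k(Q(\Gamma)-J),\label{eq-comp}\\
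q_2(G)+\dots+q_{k+1}(G)\le k(n-2)-\sigma_k(Q(\Gamma)),\label{eq-Weyl}
\end{gather}
where \eqref{eq-Weyl} is Weyl's inequality for a perturbation of rank one.

By Ky Fan's principle \cite{Fan}, $\sigma_K(M)$ is the minimum of $\tr(PM)$ over orthogonal projections $P$ of rank $K$. The range of any minimizer contains every eigenvector whose eigenvalue is less than the $(K+1)$-th smallest one. Write $P=YY^{\mathrm T}$, where $Y$ has $K$ orthonormal columns, and let $y_v$ $(v\in V)$ be the rows of $Y$. Put $p_v=P_{vv}=\|y_v\|^2$. Then $0\le p_v\le1$, $p(V)=K$ and $\sum_uP_{uv}^2=p_v$. We take $\epsilon=-1$ when working with $L$ and $\epsilon=1$ when working with $Q$, and set
\[ w(uv):=\|y_u+\epsilon y_v\|^2=p_u+p_v+2\epsilon P_{uv},\qquad c(\Gamma,P):=\sum_{uv\in E(\Gamma)}w(uv). \]
Thus $c(\Gamma,P)$ equals $\tr(PL(\Gamma))$ or $\tr(PQ(\Gamma))$, respectively.

\begin{lem}\label{lem-pair}
For $u\ne v$, we have $p_up_v-P_{uv}^2\le\min\{\frac12,p_u,p_v\}\cdot w(uv)$.
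\end{lem}

\begin{proof}
The left side is the Gram determinant of $y_u,y_v$. This equals the Gram determinant of $y_u,\,y_u+\epsilon y_v$, so it is at most $p_uw(uv)$. The same holds with $p_v$. The principal submatrix of $P$ on $\{u,v\}$ has eigenvalues $0\le a\le b\le1$. Its determinant is $ab\le a$, while $w(uv)\ge2a$.
\end{proof}

\begin{lem}\label{lem-deloc}
Suppose that the range of $P$ is spanned by eigenvectors of $D(\Gamma)+\epsilon A(\Gamma)$ with eigenvalues at most $\lambda$, where $\lambda>0$. If $d(v)\ge2\lambda$, then $p_v\le4/d(v)$.
\end{lem}

\begin{proof}
An eigenvector $z$ with eigenvalue $\mu\le\lambda$ satisfies $(d(v)-\mu)z_v=-\epsilon\langle z,\one_{N(v)}\rangle$. So $z_v^2\le4\langle z,\one_{N(v)}\rangle^2/d(v)^2$. Sum over an orthonormal eigenbasis of the range and use Bessel's inequality.
\end{proof}

We now solve the extremal problems for complete $r$-partite graphs.

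\begin{lem}\label{lem-partite}
Let $r\ge2$, and let $H$ be a complete $r$-partite graph of order $n$ with nonempty classes.
\begin{itemize}
\item[\rm(a)] If $r-1\le k<n$, then $S_k(H)\le\Phi_r(n,k)$.
\item[\rm(b)] If $1\le k\le n-r$, then $k(n-2)-\sigma_k(Q(\overline H))\le\Psi_r(n,k)$.
\item[\rm(c)] For $1\le k<n$, we have $S_k(T_{s,r-1}\vee I_{n-s})\ge\Phi_r(n,k)$ for a maximizing $s$. For $1\le k\le n-r$, some $r$-partite graph of order $n$ has $q_2+\dots+q_{k+1}\ge\Psi_r(n,k)$.
\end{itemize}
\end{lem}

\begin{proof}
Let $g(s)=s(s-1)-2t_{r-1}(s)$. This is the minimum of $\sum_{j<r}k_j(k_j-1)$ over nonnegative integers $k_1,\dots,k_{r-1}$ with sum $s$. Expanding the definitions gives
\begin{align*}
kn-\Phi_r(n,k)&=\min_{0\le s\le k}\{g(s)+(k-s)(n-s)\},\\
k(n-2)-\Psi_r(n,k)&=\min_{0\le s\le k}\{g(s)+(k-s)(n-r-s-1)\}.
\end{align*}
The graph $\overline H$ is a union of cliques of orders $n_1,\dots,n_r$. Suppose that the $j$-th clique supplies $k_j$ of the eigenvalues being summed, and label the cliques so that $k_r$ is smallest.

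(a) The matrix $L(K_m)$ has the eigenvalue $0$ once and $m$ with multiplicity $m-1$. So each $k_j\ge1$ and $\sum k_j=k+1$. With $s=k+1-k_r$, we get
\begin{align*}
\sigma_{k+1}(L(\overline H))&=\sum_j\big(k_j(k_j-1)+(k_j-1)(n_j-k_j)\big)\\
&\ge g(s)+(k_r-1)(k_r+n-k-1)=g(s)+(k-s)(n-s).
\end{align*}

(b) The matrix $Q(K_m)$ has the eigenvalue $2m-2$ once and $m-2$ with multiplicity $m-1$. With $s=k-k_r$, we get
\begin{align*}
\sigma_k(Q(\overline H))&=\sum_j\big(k_j(k_j-1)+k_j\max\{n_j-1-k_j,0\}\big)\\
&\ge g(s)+k_r(k_r-1+n-r-k)=g(s)+(k-s)(n-r-s-1).
\end{align*}

(c) In $\overline{T_{s,r-1}}\cup K_{n-s}$, take all $s$ Laplacian eigenvalues of the first graph and the $k-s+1$ smallest ones of the second. Their sum is $g(s)+(k-s)(n-s)$. For the second claim, use $T_{s+r-1,r-1}\vee I_{n-s-r+1}$. A vector of sum zero supported on a class of size $n_j$ is an eigenvector of $Q$ with eigenvalue $n-n_j$, and it is orthogonal to the Perron vector. Take $s$ independent such vectors on the first $r-1$ classes and $k-s$ on the last. Their eigenvalues add up to $k(n-2)-g(s)-(k-s)(n-r-s-1)$.
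\end{proof}

In the rest of this section, asymptotic notation refers to a sequence of graphs, and estimates for individual vertices are uniform over the vertices. The next lemma is a weighted form of standard results. The {\it weight} of a pair $uv$ is $x_ux_v$.

\begin{lem}\label{lem-stab}
Let $\chi(F)=r+1\ge3$. Consider a sequence of $F$-free graphs $G$ with weights $x\in[0,1]^V$ such that $\xi:=x(V)\to\infty$. Then
\begin{equation}\label{eq-wES}
2\sum_{uv\in E(G)}x_ux_v\le\Big(1-\frac1r\Big)\xi^2+o(\xi^2).
\end{equation}
If $F$ is color-critical and equality holds up to $o(\xi^2)$, then there is a partition $V=V_1\cup\dots\cup V_r$ with the following properties.
\begin{itemize}
\item[\rm(a)] Each $x(V_i)=\xi/r+o(\xi)$, and the edges of $\Gamma$ between different classes have total weight $o(\xi^2)$.
\item[\rm(b)] Every $v\in V_i$ has $x(N_G(v)\cap V_i)=o(\xi)$.
\item[\rm(c)] For fixed $\delta>0$, eventually no edge $uv$ of $G$ inside a class $V_i$ has $x(N_G(u)\cap N_G(v)\cap V_j)\ge\delta\xi$ for all $j\ne i$.
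\end{itemize}
\end{lem}

\begin{proof}
Blow up $G$ by replacing each vertex $v$ with $\lceil nx_v\rceil$ independent clones. The blow-up has $(1+o(1))n\xi$ vertices and $n^2(\sum_{E(G)}x_ux_v+o(\xi^2))$ edges. Each copy of $F$ in it uses two clones of one vertex, so there are $o((n\xi)^f)$ copies. By the graph removal lemma (see \cite{Fox}), it becomes $F$-free after $o(n^2\xi^2)$ edge deletions. Now \eqref{eq-wES} follows from the Erd\H{o}s--Stone--Simonovits theorem $\ex(m,F)=t_r(m)+o(m^2)$ \cite{ES}.

The stability theorem \cite{Sim} says that an $m$-vertex $F$-free graph with $t_r(m)-o(m^2)$ edges differs from $T_{m,r}$ in $o(m^2)$ pairs. In the case of equality, this gives an $r$-partition of the blow-up. Independently assign each $v$ to the class of a uniformly random clone, and arbitrarily if $x_v=0$. The weight of a class has mean $\xi/r+o(\xi)$ and variance at most $\xi$. The expected weight of the edges of $\Gamma$ between classes is $o(\xi^2)$. Hence some partition $W_1,\dots,W_r$ satisfies (a).

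Any partition satisfying (a) has the following embedding property. If $B_j$ is a subset of the $j$-th class with $x(B_j)\ge\delta\xi$ for each $j$, then $G$ eventually contains a complete $r$-partite graph with $f$ vertices in each $B_j$. Indeed, choose these vertices independently with probabilities proportional to $x$. With probability $1-o(1)$, they are distinct and all required edges are present.

Since $F$ is color-critical, it is contained in the graph obtained from $T_{fr,r}$ by adding a dominating vertex, and also in the one obtained by adding an edge. The first containment shows that every $v$ has an index $i(v)$ with $x(N_G(v)\cap W_{i(v)})=o(\xi)$. Put $V_i=\{v:i(v)=i\}$. A vertex that changes its class has $\Gamma$-neighbors of weight $\xi/r-o(\xi)$ in another class of the old partition. So these vertices have total weight $o(\xi)$, and (a) and (b) hold. The second containment gives (c).
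\end{proof}

The key result of this section is the following structure theorem.

\begin{theorem}\label{thm-str}
Let $F$ be color-critical with $\chi(F)=r+1\ge3$, and let $M$ stand for one of $L(\Gamma)$, $Q(\Gamma)$ and $Q(\Gamma)-J$. Consider a sequence of triples $(G,K,P)$ with $n\ge K\to\infty$, where $G$ minimizes $\sigma_K(M)$ among $n$-vertex $F$-free graphs and $P$ is a minimizing projection of rank $K$. In the third case, assume that $\one^{\mathrm T}P\one=o(K^2)$. Then eventually $G$ is $r$-partite. In the first and third cases, it is complete $r$-partite with nonempty classes.
\end{theorem}

\subsection{Proof of Theorem \ref{thm-str}}

Define
\[ \eta=\min\Big\{\frac K{r-1},\frac{n-K}2\Big\},\qquad \tau=\frac{K+\eta}r,\qquad \rho=\tau-\eta,\qquad \beta=r\tau^2-\eta^2. \]
Then $K/r\le\tau\le K$ and $\rho=K-(r-1)\tau\ge0$.

Let $s=\lfloor(r-1)\tau\rfloor$ and consider $T_{s,r-1}\vee I_{n-s}$. Use the coordinate projection onto $K$ vertices that include those of $T_{s,r-1}$. For each choice of $M$, this graph has
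\begin{equation}\label{eq-constr}
\sigma_K(M)\le\frac{s^2}{r-1}+(K-s)(n-s)=\beta+O(K).
\end{equation}
Indeed, if $\eta=K/(r-1)$, then $s=K$ and the middle expression is exactly $\beta$. Otherwise $K-s=\tau-\eta+O(1)$ and $n-s=\tau+\eta+O(1)$.

\begin{lem}\label{lem-main}
Let $\chi(F)=r+1\ge3$. For any sequence of $F$-free graphs and projections $P$ of rank $K\to\infty$, we have $c(\Gamma,P)\ge\beta-o(K^2)$. If $F$ is color-critical and $c(\Gamma,P)\le\beta+o(K^2)$, then there is eventually a partition $V=A_1\cup\dots\cup A_r\cup Z$ such that
\begin{itemize}
\item[\rm(i)] each $A_i$ is a nonempty independent set of $G$;
\item[\rm(ii)] $|A_i|=\tau+o(K)$ for $i<r$, $p(A_r)=\rho+o(K)$, and $p(Z)=o(K)$;
\item[\rm(iii)] every $v\in Z$ satisfies $\sum_{u\in N(v)\setminus Z}w(uv)\ge2p_v\tau+(1-p_v)\rho+\tau/3-o(K)$.
\end{itemize}
\end{lem}

\begin{proof}
We may assume throughout that $c(\Gamma,P)\le\beta+o(K^2)=O(K^2)$.

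\medskip\noindent{\it Step 1: Localizing $P$.}
Let $U$ consist of the $\min\{n,\lceil K^{5/4}\rceil\}$ vertices with largest $p_v$. Outside $U$ we have $p_v\le K^{-1/4}$. Apply \eqref{eq-CW} to the restriction of $p$ to $V\setminus U$. By Lemma \ref{lem-pair},
\[ \frac{p(V\setminus U)^2}f\le\sum_{u,v}P_{uv}^2+2K^{-1/4}c(\Gamma,P)=O(K^{7/4}). \]
Thus $p(V\setminus U)=o(K)$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{eq-off}
\sum_{u\in U}|P_{uv}|\le\sqrt{|U|}=o(K)\quad(v\in V),\qquad \sum_{u,v\in U}|P_{uv}|\le|U|\sqrt K=o(K^2).
\end{equation}

\noindent{\it Step 2: The weights.}
For large $K$, we have $\sum_{v\in U}(1-p_v)\ge|U|-K\ge2\eta$. So we can choose $b\in[0,\frac12]$ such that the numbers $h_v=b(1-p_v)$, $v\in U$, add up to $\eta$. Put $x_v=p_v+h_v$ on $U$, and $x_v=h_v=0$ outside $U$. Then $0\le x_v\le1$ and $\xi:=x(V)=r\tau-o(K)$. For $u,v\in U$, we have the identity
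\[ p_u+p_v=2x_ux_v-2h_uh_v+(1-2b)\big(p_u(1-p_v)+p_v(1-p_u)\big). \]
Sum it over the edges of $\Gamma[U]$. By \eqref{eq-off} and $w\ge0$, the left side adds up to at most $c(\Gamma,P)+o(K^2)$. Also
\[ 2\sum_{E(\Gamma)}x_ux_v=\xi^2-2\sum_{E(G)}x_ux_v-O(K),\qquad
2\sum_{E(\Gamma)}h_uh_v=\eta^2-2\sum_{E(G)}h_uh_v-O(K). \]
Therefore
\begin{equation}\label{eq-three}
\begin{split}
c(\Gamma,P)-\beta+o(K^2)\ge{}&\bigg[\Big(1-\frac1r\Big)\xi^2-2\sum_{E(G)}x_ux_v\bigg]+2\sum_{E(G)}h_uh_v\\
&+(1-2b)\sum_{v\in U}(1-p_v)\,p(N(v)\cap U).
\end{split}
\end{equation}
The first term on the right is at least $-o(K^2)$ by \eqref{eq-wES}, and the other two are nonnegative. This proves the first assertion. It also shows that all three terms are $o(K^2)$.

\medskip\noindent{\it Step 3: The classes.}
Now let $F$ be color-critical, and take $V_1,\dots,V_r$ from Lemma \ref{lem-stab}. By parts (a) and (b) of that lemma,
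\begin{equation}\label{eq-own}
x(N(v)\cap V_i)=\tau+o(K)\qquad\text{for every } v\in V_i.
\end{equation}
Since $h\le x$, the second term of \eqref{eq-three} and Lemma \ref{lem-stab}(a) give $h(V_i)h(V_j)=o(K^2)$ for $i\ne j$. Label the classes so that $h(V_r)$ is largest. Then $h(V_i)=o(K)$ and $p(V_i)=\tau+o(K)$ for $i<r$, and so $p(V_r)=\rho+o(K)$.

Fix $i<r$. By \eqref{eq-own}, every $v\in V_i$ has $p(N(v)\cap U)\ge\tau-o(K)$. The third term of \eqref{eq-three} then gives $(1-2b)\sum_{v\in V_i\cap U}(1-p_v)=o(K)$. Adding $2h(V_i)=o(K)$, we find $\sum_{v\in V_i\cap U}(1-p_v)=o(K)$. Hence $|V_i\cap U|=\tau+o(K)$.

\medskip\noindent{\it Step 4: The atypical vertices.}
Put
\[ Z_1=\{v:x(N(v))\ge4\tau/3\},\quad Z_2=\bigcup_{i<r}(V_i\setminus U),\quad Z=Z_1\cup Z_2,\quad A_i=V_i\setminus Z. \]
A vertex of $Z_1$ has $\Gamma$-neighbors of weight at least $\tau/3-o(K)$ outside its class. So $x(Z)=o(K)$, and $p(Z)\le x(Z)+p(V\setminus U)=o(K)$. Since $p(A_i)\le|A_i|\le|V_i\cap U|$ for $i<r$, this proves (ii).

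By \eqref{eq-own}, the $\Gamma$-neighbors of a vertex of $A_i$ outside $V_i$ have weight at most $\tau/3+o(K)$. So two vertices of $A_i$ have common $G$-neighbors of weight at least $\tau/3-o(K)$ in each other class. Lemma \ref{lem-stab}(c) shows that $A_i$ is independent. As $x(A_i)=\tau+o(K)$, we obtain (i).

For $u\in U$, we have $2x_u\le1+p_u$, and hence $p_u+p_v\ge2p_vx_u+(1-p_v)p_u$. Summing over $u\in(N(v)\cap U)\setminus Z$ and using \eqref{eq-off}, we get
\[ \sum_{u\in N(v)\setminus Z}w(uv)\ge2p_v\,x(N(v))+(1-p_v)\,p(N(v)\cap U)-o(K). \]
If $v\in Z_1$, then $x(N(v))\ge4\tau/3$ and $p(N(v)\cap U)\ge4\tau/3-\eta=\rho+\tau/3$. If $v\in Z_2$, then $n>K^{5/4}$, so $\rho=0$; moreover, $p_v=o(1)$ and $p(N(v)\cap U)\ge\tau-o(K)$. In both cases (iii) follows.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm-str}}]
By \eqref{eq-constr} and the hypotheses, $c(\Gamma,P)\le\beta+o(K^2)$. Take the partition from Lemma \ref{lem-main}, and suppose that $Z\ne\emptyset$ along a subsequence. We construct a better graph at random.

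Let $P_0$ be the principal submatrix of $P$ on $V\setminus Z$. Its eigenvalues lie in $[0,1]$ and add up to $K-p(Z)$. The part of a unit cube on which the coordinate sum lies between two given integers is a polytope with integral vertices. Applying this to the eigenvalues, we can write $P_0=\E P_1$. Here $P_1$ is a random orthogonal projection of rank $K-\ell$, where
\[ \ell\in\{\lfloor p(Z)\rfloor,\lceil p(Z)\rceil\},\qquad \E\ell=p(Z). \]
Note that $\ell\le|Z|$ and $\ell=o(K)$. Add $\ell$ vertices of $Z$ to $A_1$ and the other vertices of $Z$ to $A_r$. Let $H$ be the complete $r$-partite graph with the resulting classes. Let $P'$ be the direct sum of $P_1$ and the coordinate projection of $\mathbb R^Z$ onto the $\ell$ chosen vertices. Then $H$ is $F$-free and $P'$ has rank $K$.

We estimate $\E\,c(\overline H,P')$ in three parts. The pairs inside the sets $A_i$ are edges of $\Gamma-Z$, and such a pair $uv$ has expected contribution $w(uv)$. The pairs containing one of the $\ell$ chosen vertices contribute at most $2\ell(|A_1|+\ell)=\ell(2\tau+o(K))$. The remaining pairs contribute $(|Z|-\ell)T$, where $T=\sum_{u\in A_r}(P_1)_{uu}$. We have $\E T=\rho+o(K)$, and always
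\[ T\ge K-\ell-\sum_{i<r}|A_i|=\rho-o(K). \]
Thus $\E|T-\rho|=o(K)$. By Lemma \ref{lem-main}(iii),
\begin{align*}
\E\,c(\overline H,P')&\le\sum_{uv\in E(\Gamma-Z)}w(uv)+\sum_{v\in Z}\big(2p_v\tau+(1-p_v)\rho+o(K)\big)\\
&\le c(\Gamma,P)-|Z|\big(\tau/3-o(K)\big).
\end{align*}
When $M=Q(\Gamma)-J$, we have $\|P\one\|=o(K)$, and so
\[ \E\,\one^{\mathrm T}P'\one\ge\|P\one_{V\setminus Z}\|^2\ge\|P\one\|^2-2\|P\one\|\sqrt{|Z|}\ge\one^{\mathrm T}P\one-|Z|\,o(K). \]
In all three cases, some outcome $H$ has a smaller value of $\sigma_K(M)$ than $G$. This contradiction shows that $Z=\emptyset$, so $G$ is $r$-partite.

Now let $H$ be the complete $r$-partite graph with classes $A_1,\dots,A_r$. Passing from $G$ to $H$ lowers $\tr(PM)$ by the sum of $w(uv)$ over $uv\in E(H)\setminus E(G)$. By minimality, $P$ is also a minimizer for $H$, and $P(e_u+\epsilon e_v)=0$ for each such pair. In the first case, the range of $P$ contains every $\one_{A_i}$, because $K\ge r$. In the third case, it contains the positive Perron vector of $Q(H)$. Either way, $e_u+\epsilon e_v$ is not orthogonal to the range of $P$. Hence $G=H$.
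\end{proof}

\section{Proofs of Theorems \ref{thm-all}--\ref{thm-ESS}}

We start with the result for arbitrary forbidden graphs. Its proof does not use stability.

\begin{proof}[{\bf Proof of Theorem \ref{thm-all}}]
Put $m(j)=\binom j2-\ex(j,\Fm)$ and $m(0)=0$. If $H$ is a $k$-vertex $\Fm$-free graph of maximum size, then $H\vee I_{n-k}$ is $F$-free. The Laplacian of its complement $\overline H\cup K_{n-k}$ has $\sigma_{k+1}\le2m(k)$. By \eqref{eq-comp} and \eqref{eq-Weyl}, it therefore suffices to show that
\begin{equation}\label{eq-goal}
\sigma_K\big(D(\Gamma)+\epsilon A(\Gamma)\big)\ge2m(k),
\end{equation}
where $K=k+1$ if $\epsilon=-1$, and $K=k$ if $\epsilon=1$.

First note that
\begin{equation}\label{eq-inc}
m(j)-m(j-1)\le fj.
\end{equation}
For $j\le f$, this follows from $m(j)\le\binom j2$. For $j>f$, adding an isolated vertex to an $\Fm$-free graph of order $j-1$ keeps it $\Fm$-free, so the difference is at most $j-1$.

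We prove \eqref{eq-goal} by induction on $k$, the case $k=0$ being trivial. If the $K$-th smallest eigenvalue is at least $2fk$, then \eqref{eq-inc} completes the step. So we may assume that it is smaller. Let $P$ project onto the span of the first $K$ eigenvectors. Define
\[ U=\{v:d(v)\ge100fk\},\qquad W=\{v:d(v)\ge n/(2f)\}\subseteq U. \]
We use three facts about these sets.
\begin{itemize}
\item By Lemma \ref{lem-deloc}, $p_v\le1/(25fk)$ for every $v\in U$.
\item By \eqref{eq-CW}, $|V\setminus U|\le100f^2k$. So every $v\in W$ has $|N(v)\cap U|\ge n/(4f)+f$.
\item Any set of at most $f$ vertices outside $W$ has at least $n/2-f\ge f$ common neighbors in $G$. So $G-W$ is $\Fm$-free.
\end{itemize}
The last fact and \eqref{eq-inc} imply that every $k$-set $R$ satisfies
\begin{equation}\label{eq-R}
e(\Gamma[R])\ge m(k-|R\cap W|)\ge m(k)-fk|R\cap W|.
\end{equation}

Choose a random $K$-set $S$, where each set has probability $\det(y_v:v\in S)^2$. By the Cauchy--Binet formula (see \cite{Lyons}), this is a probability distribution, and
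\[ \Pr(v\in S)=p_v,\qquad \Pr(u,v\in S)=p_up_v-P_{uv}^2. \]
Let $\Lambda$ be the sum of $w(uv)$ over the edges of $\Gamma$ that meet $U$. Let $X$ be the number of edges of $\Gamma[S]$ that meet $U$. Lemma \ref{lem-pair} gives
\[ \E X\le\frac{\Lambda}{25fk},\qquad c(\Gamma,P)\ge2\,\E\big(e(\Gamma[S])-X\big)+\Lambda\ge2\,\E\,e(\Gamma[S])+0.9\Lambda. \]
Thus \eqref{eq-goal} follows once we find a random variable $B$ such that
\begin{equation}\label{eq-B}
e(\Gamma[S])\ge m(k)-fkB\qquad\text{and}\qquad 2fk\,\E B\le0.9\Lambda.
\end{equation}

\noindent{\it Case 1: $\epsilon=-1$.}
Call a $k$-set $R$ {\it bad} if $G[R]$ contains a member of $\Fm$. Let $B$ be the number of $v\in S\cap W$ such that $S\setminus\{v\}$ is bad. If some $k$-subset of $S$ is not bad, then $e(\Gamma[S])\ge m(k)$. Otherwise $B=|S\cap W|$, and \eqref{eq-R} applies. This proves the first inequality in \eqref{eq-B}.

For a $k$-set $R=\{v_1,\dots,v_k\}$, listed in a fixed order, put $\psi_R(u)=\det(y_{v_1},\dots,y_{v_k},y_u)$. This vanishes for $u\in R$, and $\psi_R(u)^2=\Pr(S=R\cup\{u\})$ otherwise. For every $z\in\mathbb R^{k+1}$, we have $\sum_R\det(y_{v_1},\dots,y_{v_k},z)^2=\|z\|^2$. To see this, rotate $z$ onto the last coordinate axis and apply the Cauchy--Binet formula to the first $k$ columns of $Y$. In particular,
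\begin{equation}\label{eq-Dir}
\sum_R\big(\psi_R(u)-\psi_R(v)\big)^2=w(uv).
\end{equation}

For a bad set $R$, let $C_R$ be its common neighborhood in $G$. Since $G$ is $F$-free, $|C_R|<f$. Put $a_R=\sum_{u\in U\setminus C_R}\psi_R(u)^2$. A vertex $u\notin R\cup C_R$ has a $\Gamma$-neighbor in $R$. So $\sum_{R\text{ bad}}a_R$ is at most the expected number of vertices of $S\cap U$ that are not isolated in $\Gamma[S]$. Hence
\[ \sum_{R\text{ bad}}a_R\le2\,\E X. \]
A vertex $v\in W\cap C_R$ has at least $n/(4f)$ $\Gamma$-neighbors $u$ in $U\setminus C_R$. Averaging the inequality $\psi_R(v)^2\le2\psi_R(u)^2+2(\psi_R(u)-\psi_R(v))^2$ over them gives
\[ \psi_R(v)^2\le\frac{8f}n\Big(a_R+\sum_{u\in N(v)}\big(\psi_R(u)-\psi_R(v)\big)^2\Big). \]
The vertices of $W\setminus C_R$ are already counted in $a_R$. By \eqref{eq-Dir},
\[ \E B=\sum_{R\text{ bad}}\ \sum_{v\in W}\psi_R(v)^2\le\Big(1+\frac{8f^2}n\Big)\sum_{R\text{ bad}}a_R+\frac{16f}n\Lambda\le4\,\E X+\frac{16f}n\Lambda. \]
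So $2fk\,\E B\le(\frac8{25}+\frac{32f^2k}n)\Lambda\le0.9\Lambda$, as required.

\medskip\noindent{\it Case 2: $\epsilon=1$.}
Let $B=|S\cap W|$. The first inequality in \eqref{eq-B} is \eqref{eq-R}, and $\E B=p(W)$. For $v\in W$, apply \eqref{eq-CW} to the indicator vector of $N(v)\cap U$. It shows that $v$ lies in at least $|N(v)\cap U|^2/(4f)\ge n^2/(64f^3)$ triangles of $\Gamma[U]$. For each such triangle $vuu'$, we have $2y_v=(y_v+y_u)+(y_v+y_{u'})-(y_u+y_{u'})$, and hence
\[ p_v\le\tfrac34\big(w(vu)+w(vu')+w(uu')\big). \]
Sum this over all $v\in W$ and all these triangles. A triangle is counted at most three times, and an edge lies in at most $n$ triangles. We get $\frac{n^2}{64f^3}\,p(W)\le\frac94n\Lambda$. Thus $2fk\,\E B\le288f^4k\Lambda/n\le0.9\Lambda$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm-L}}]
By \eqref{eq-comp}, maximizing $S_k(G)$ means minimizing $\sigma_{k+1}(L(\Gamma))$. Theorem \ref{thm-str} applies to every sequence of maximizers with $k\to\infty$. So there is $k_0\ge r$ such that all maximizers with $k\ge k_0$ are complete $r$-partite. Parts (a) and (c) of Lemma \ref{lem-partite} give the value of the maximum.
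\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm-Q}}]
We first prove (ii). For large $k$, Theorem \ref{thm-str} shows that every minimizer of $\sigma_k(Q(\Gamma))$ is $r$-partite. Adding edges to $G$ does not increase this quantity. So by Lemma \ref{lem-partite}(b), its minimum is at least $k(n-2)-\Psi_r(n,k)$. Now \eqref{eq-Weyl} gives the upper bound, and shows that a graph attaining it is a minimizer. Lemma \ref{lem-partite}(c) shows that the bound is attained.

Suppose that (i) fails for every $k_0$. Then there is a sequence of maximizers $G$, none of them complete $r$-partite, such that $k\to\infty$ and either $r=2$ or $n=o(k^2)$. Let $P$ project onto the span of $k$ leading eigenvectors of $Q(G)$, and put $\nu=\one^{\mathrm T}P\one\le n$. By \eqref{eq-comp} and Theorem \ref{thm-str}, we reach a contradiction if $\nu=o(k^2)$ along a subsequence. This is clear when $n=o(k^2)$. So we may assume that $r=2$ and $k^2=O(n)$.

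Put $a=k+\nu/k=o(n)$. With $K=k$, the construction in \eqref{eq-constr} has $s=k$. So the extremality of $G$ gives
\begin{equation}\label{eq-low}
S_k^+(G)\ge k(n-2)-k^2,\qquad \sigma_k(Q(\Gamma))\le c(\Gamma,P)\le k^2+\nu=ka.
\end{equation}
Hence at least $k/2$ eigenvalues of $Q(\Gamma)$ are at most $2a$. Consider the projection onto their eigenvectors. By Lemma \ref{lem-deloc} and \eqref{eq-CW}, its diagonal entries at the vertices with $d(v)\ge4a$ add up to at most $8f$. So at least $k/2-8f\ge f$ vertices have $d(v)<4a$.

Take $f$ such vertices. Their common neighborhood in $G$ has size $n-t$, where $f\le t\le5fa$. It is independent, because $F$ is contained in $K_{f,f}$ plus an edge. Thus $G\subseteq K_t\vee I_{n-t}$ and $e(G)\le5fan$. The $2\times2$ quotient matrix of $Q(K_t\vee I_{n-t})$ has nonnegative eigenvalues and trace $n+2t-2$, so $q_1(G)\le n+o(n)$.

Lemma \ref{lem-main} gives $\sigma_{k-2}(Q(\Gamma))\ge k^2-o(k^2)=k^2-o(n)$. By \eqref{eq-Weyl},
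\[ S_{k-1}^+(G)\le q_1(G)+(k-2)(n-2)-\sigma_{k-2}(Q(\Gamma))\le(k-1)(n-2)-k^2+o(n). \]
Comparing with \eqref{eq-low}, we get $q_k(G)\ge n-o(n)$. Since $Q(G)-q_k(G)P$ is positive semidefinite,
\[ q_k(G)\,\nu\le\one^{\mathrm T}Q(G)\one=4e(G)\le20fan. \]
So $\nu\le21f(k+\nu/k)$ for large $k$. This yields $\nu=O(k)$, and the proof is complete.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm-ESS}}]
Take $K=k+1$. Lemma \ref{lem-main} gives $S_k(G)\le kn-\beta+o(k^2)$ for every $F$-free graph $G$. By \eqref{eq-constr} and Lemma \ref{lem-partite}(a), $kn-\beta\le\Phi_r(n,k)+O(k)$. The lower bound is Lemma \ref{lem-partite}(c).
\end{proof}

\begin{proof}[{\bf Proofs of the corollaries}]
For $F=K_{r+1}$, we have $\ex(k,\Fm)=t_{r-1}(k)$. The right sides of \eqref{eq-all} and \eqref{eq-allQ} are then the values at $s=k$ in the definitions of $\Phi_r$ and $\Psi_r$. Together with Lemma \ref{lem-partite}(c), this settles Corollary \ref{cor-clique} for $k<k_0$. Theorems \ref{thm-L} and \ref{thm-Q} settle the other values of $k$.

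In Corollary \ref{cor-three}, Theorem \ref{thm-Q}(i) shows that an extremal graph is $K_{s,n-s}$ for some $s\le n/2$. For $s\ge k$, its value of $S_k^+$ is $n+(k-1)(n-s)$, which strictly decreases in $s$. For $s\le k$, the value is $s(n+k+1-2s)$, which strictly increases in $s$ because $k\le n/3$. So $s=k$.

For Corollary \ref{cor-kth}, use $2t_{r-1}(s)\le\frac{r-2}{r-1}s^2$. The function $s(n+k-r)-\frac r{r-1}s^2$ increases on $[0,k]$ when $k\le\frac{r-1}{r+1}(n-r)$. Hence Theorem \ref{thm-Q}(ii), or Corollary \ref{cor-clique} for cliques, gives
\[ k\,q_{k+1}(G)\le\Psi_r(n,k)\le k(n-1)-\frac{k^2}{r-1}. \]
If $r-1$ divides $k$, then $T_{k+r-1,r-1}\vee I_{n-k-r+1}$ has at least $k$ signless Laplacian eigenvalues equal to $n-1-\frac k{r-1}$ besides $q_1$. So it attains the bound.
\end{proof}

\section{Concluding remarks}

We have determined the maximum of every Laplacian partial sum over large $F$-free graphs when $F$ is color-critical. For any non-bipartite $F$, we have reduced the problem exactly to a Tur\'an number in a linear range of $k$. We end with two questions that our arguments leave open.

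\subsection{The remaining signless Laplacian sums}

For $r\ge3$, Theorem \ref{thm-Q}(i) requires $k\ge k_0\sqrt n$. In particular, our results do not imply Theorem \ref{thm-ZLL}. For smaller $k$, the Perron eigenvalue competes with the others. For example, if $r\ge4$, then $I_k\vee T_{n-k,r-1}$ has $S_k^+\ge kn+(1-\frac2{r-1})n-O(k^2)$. This exceeds $kn$ when $k=o(\sqrt n)$, whereas $S_k$ never exceeds $kn$. We expect that only the sizes of the classes change.

\begin{conj}
Let $F$ be color-critical with $\chi(F)=r+1\ge4$. There is $k_0$ such that for all $n\ge k\ge k_0$, every $n$-vertex $F$-free graph with maximum $S_k^+$ is complete $r$-partite.
\end{conj}

\subsection{Clique-free graphs of small order}

The signless part of Corollary \ref{cor-clique} needs a lower bound on $n$, since $C_5$ has $q_2+q_3=3+\sqrt5>5=\Psi_2(5,2)$. We know of no such example for the Laplacian. The case $k=n-1$ of the following conjecture is Tur\'an's bound.

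\begin{conj}
For all $r\ge2$ and $1\le k<n$, every $n$-vertex $K_{r+1}$-free graph $G$ satisfies $S_k(G)\le\Phi_r(n,k)$.
\end{conj}

\end{document}
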